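# Sharp Bounds on Diffusion for Ensembles of Standard Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard map is considered with angle noise of strength $\sigma$ and a Gaussian driving parameter of mean $K$ and standard deviation $\sigma_K$. The parameter is either frozen (type I) or redrawn at every step (type II). Alus and Fishman approximated the two diffusion coefficients by truncating a formal series, and conjectured that type II is better at erasing fine structure. Here the error of that approximation is bounded rigorously, for all large $K$ and arbitrarily weak randomness. Apart from a background $O(K)$, it is at most of order $K^{-2}\sigma^{-2}(1+K\sigma_K)^{-1}$ for type I and $K^{-2}\max(\sigma,\sigma_K)^{-2}$ for type II. Both orders are attained in the accelerator windows. This determines when the approximation holds uniformly in $K$, shows that type II needs no added noise, and proves the conjecture for the accelerator peaks.

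## I. Introduction

When phase space is mixed, long-time transport can be governed by structures of very small area. A trajectory caught in an island repeats the same motion many times, and this may outweigh the contribution of the whole chaotic region. A statistical description must therefore say how much randomness is needed before the islands can be ignored.

For the standard map [1], Rechester, Rosenbluth and White added noise to the angle and summed paths in Fourier space [2]. They found Bessel function corrections to the quasilinear diffusion coefficient $K^2/4$. Karney, Rechester and White [3] identified these as short-time correlations. From a scaling argument and simulations, they predicted a further term of order $(K\sigma)^{-2}$ when accelerator modes are present. Noise in the kick strength was treated in the short-time approximation by Steck et al. [4]. Alus and Fishman [5] distinguished two ensembles:

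*Type I*: the driving parameter is drawn once for each system.

*Type II*: it is drawn independently at every step.

They derived approximate coefficients for both. Their simulations showed that type II suppresses the accelerator modes more strongly, which led to their conjecture. None of these calculations bounds the omitted long-time correlations.

Rigorous work has addressed neighbouring questions. Blumenthal, Xue and Young obtained Lyapunov exponents and mixing for the map with additive noise [6], and Liu and Shi obtained mixing rates for a randomized version [7]. Without noise, Blumenthal, De Simoi and Zhang bounded the correlation at lag $n$ by $O(nK^{-3/4}+K^{-1/2})$ and proved a central limit theorem for times $o(K^{1/4})$ [8]. Diffusion coefficients at vanishing noise have been found for Bernoulli maps, which have no islands [9]. We know of no earlier sharp bound on the infinite-time error of the formulas in [2,5].

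The system studied here is

$$J_{t+1}=J_t-K_t\sin\theta_t,\qquad \theta_{t+1}=\theta_t+J_{t+1}+\sigma\xi_t, \tag{1}$$

with independent standard Gaussian $\xi_t$. Its diffusion coefficient is

$$D=\lim_{t\to\infty}\frac{\langle (J_t-J_0)^2\rangle}{2t}. \tag{2}$$

The average is over the noise and over $(\theta_0,J_0)$ uniform in $[0,2\pi)^2$.

The bounds for the two ensembles are stated in §II, compared in §III and summarized in §IV. The main proof occupies Appendices A–D.

## II. The two ensembles

Throughout, $0\le\sigma,\sigma_K\le1$ and $\varepsilon=\max(\sigma,\sigma_K)>0$. The variables $\zeta,\zeta_t$ are further independent standard Gaussians. The positive constants $c,C,K_*$, and those implied by $O$, $\lesssim$ and $\asymp$, do not depend on $K,\sigma,\sigma_K$.

The approximation to be tested is

$$D^0(K,\sigma,\sigma_K)=\frac{K^2+\sigma_K^2}{4}-\frac{K^2}{2}e^{-\sigma^2}\langle \mathcal J_2(K+\sigma_K\zeta)\rangle . \tag{3}$$

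This is the type II formula of [5], because the integral representation of $\mathcal J_2$ gives

$$\langle \mathcal J_2(K+\sigma_K\zeta)\rangle=e^{-\sigma_K^2/4}\sum_l \mathcal J_{2l+2}(K)\,\mathcal I_l(\sigma_K^2/4).$$

The period-one accelerator modes are stable for $0<K^2-(2\pi m)^2<16$ [1]. A *window* will mean the subinterval near $2\pi m$ given by

$$|K(K-2\pi m)-a_0|\le a_1,$$

where $a_0\in(0,8)$ and $a_1>0$ are constants fixed in Appendix D. Its length is $\asymp1/K$.

### A. Type I, frozen parameter

Let $D_{SM}(K',\sigma)$ be the exact coefficient (2) when $K_t\equiv K'$. Put

$$D_F=\langle D_{SM}(K+\sigma_K\zeta,\sigma)\rangle,\qquad \Pi_F=\frac1{K^2\sigma^2(1+K\sigma_K)} .$$

**Theorem 1.** For $K\ge K_*$ and $\sigma>0$,

$$|D_F-D^0|\le C(K+\Pi_F).$$

If $K$ is within distance $\sigma_K$ of a window, then $D_F-D^0\ge c\,\Pi_F-CK$.

### B. Type II, parameter redrawn at every step

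Let $D_E$ be the coefficient (2) when $K_t=K+\sigma_K\zeta_t$. Put

$$\Delta=1+K|\sin K|,\qquad \Pi_E=\frac1{K^2\varepsilon^2\Delta^{3/2}} .$$

**Theorem 2.** The limit $D_E$ exists and is finite for every $K\neq0$, even if $\sigma=0$. For $K\ge K_*$,

$$-C(K+\Pi_E/K)\le D_E-D^0\le C(K+\Pi_E). \tag{4}$$

If moreover $K$ lies in a window, then $\Delta\asymp1$ and

$$D_E-D^0\ge c\,(K\varepsilon)^{-2}-CK. \tag{5}$$

For $\sigma_K=0$ this proves the order of magnitude predicted in [3]. The upper bound includes the effect of all islands and sticky regions, of every period, with no logarithmic loss.

The proof does not locate these structures. It shows that an orbit loses its memory in a bounded number of steps unless it passes twice near $\cos\theta=0$. Such orbits have probability about $K^{-2}$, and a displacement of order $1/K$ frees most of them. The Dirichlet form of the process measures the cost of that displacement.

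## III. Comparison of the two ensembles

The first theorem follows by averaging the second.

*Proof of Theorem 1.* Let $K'=K+\sigma_K\zeta$. Since $|\mathcal J_2|\le1$,

$$\langle D^0(K',\sigma,0)\rangle=D^0(K,\sigma,\sigma_K)+O(K).$$

Appendix A shows that $D_{SM}(K',\sigma)\lesssim K'^2/\sigma^2$. The range $|K'-K|>K/2$ therefore contributes $O(\Pi_F/K)$.

On the remaining range apply Theorem 2 to each frozen system, enlarging $K_*$ if necessary. The function $k\mapsto(1+K|\sin k|)^{-3/2}$ is at most 1 and has integral $O(1/K)$ over a period. The density of $K'$ modulo $\pi$ is $O(1/\sigma_K)$. Hence the average of $\Pi_E(K')$ is $O(\Pi_F)$, and (4) gives the first claim.

If $K$ is within $\sigma_K$ of a window, then $K'$ falls in it with probability $\gtrsim(1+K\sigma_K)^{-1}$. Use (5) there and the left side of (4) elsewhere. The negative term $C\Pi_F/K$ is absorbed for large $K$. ∎

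The two ensembles thus obey the same peak law $(K\varepsilon_{\rm eff})^{-2}$, with different effective noise strengths:

$$\varepsilon_{\rm eff}=\sigma\sqrt{1+K\sigma_K}\quad\text{(type I)},\qquad \varepsilon_{\rm eff}=\max(\sigma,\sigma_K)\quad\text{(type II)}.$$

Let $K\to\infty$, with $\sigma$ and $\sigma_K$ allowed to depend on $K$. By the two theorems, each condition below is sufficient, and it is also necessary when $K$ runs through the windows.

| Statement | Condition |
|---|---|
| $D=D^0+O(K)$ | $\varepsilon_{\rm eff}\gtrsim K^{-3/2}$ |
| $D=D^0+o(K^{3/2})$, which resolves the Bessel oscillations | $K^{7/4}\varepsilon_{\rm eff}\to\infty$ |
| $D/(K^2/4)\to1$ | $K^{2}\varepsilon_{\rm eff}\to\infty$ |

The conjecture of [5] takes a quantitative form. In a window, for $0<\sigma\le\sigma_K\le cK^{-3/2}$ with $c$ small, both peaks dominate the background and

$$\frac{D_F-D^0}{D_E-D^0}\asymp\frac{\sigma_K^2}{\sigma^2}.$$

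A redrawn parameter lowers the order of the peak once $\sigma_K\gg\sigma$. A frozen one does so only when $\sigma_K\gg1/K$.

Finally, fix $K\ge K_*$ and $\sigma_K>0$, and let $\sigma\to0$. Then $D_E$ stays bounded. In contrast, $D_F$ diverges at the exact order $\sigma^{-2}$, because the Gaussian gives positive weight to a window and $D_{SM}\ge0$.

## IV. Summary

The formula of Alus and Fishman has been given an error bound that holds at infinite time and at arbitrarily weak noise. The accelerator peak, which the formula omits, has been determined up to constant factors for both ensembles.

The constants are not optimized, so the bounds are not numerical estimates for the range $5\le K\le30$ simulated in [5]. No optimality is claimed for the background $O(K)$ or for the exponent $3/2$ away from the windows. The conjecture of [5] is established for the accelerator peaks of the standard map at large $K$, not for general mixed systems.

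## Appendix A: Existence of the diffusion coefficient

Write $\sigma\xi_t=\beta_t+\alpha_{t+1}$, with independent centred Gaussians of variance $\sigma^2/2$. On the torus $(\mathbb R/2\pi\mathbb Z)^2$ define

$$T_k(x,y)=(y,\,2y-k\sin y-x),\qquad \tau_s(x,y)=(x+s,y+s),\qquad S(x,y)=(y,x),$$

$$V_s(x,y)=(x,\,y+s\sin x),\qquad H_s(x,y)=(x+s\sin y,\,y).$$

With $T=T_K$, one has $T_{K+s}=V_{-s}T=TH_s$ and $T_k^{-1}=ST_kS$. The point $Z_t=(\theta_t-J_t-\alpha_t,\ \theta_t-\alpha_t)$ evolves by

$$Z_{t+1}=\tau_{\beta_t}T_{K_t}\tau_{\alpha_t}Z_t .$$

This is a stationary Markov chain, which we extend to $t\in\mathbb Z$. Given all the noise, each $Z_t$ and each pair $(\theta_t,\theta_{t+1})$ is uniform, and

$$\theta_{t+1}+\theta_{t-1}=\phi_t(\theta_t),\qquad \phi_t(\theta)=2\theta-K_t\sin\theta+\sigma(\xi_t-\xi_{t-1}). \tag{A1}$$

The process $(SZ_{1-t},\theta_{-t},K_{-t})$ has the same law as $(Z_t,\theta_t,K_t)$. This symmetry will be called *reversal*.

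Integrals, inner products and norms refer to normalized area, and $\|\cdot\|$ is the $L^2$ norm. The transition operator is $P=AUBA$, where

$$Ug=g\circ T,\qquad Ag=\langle g\circ\tau_{\alpha_0}\rangle,\qquad Bg=\langle g\circ V_{\sigma_K\zeta}\rangle .$$

The operator $A$ multiplies $e^{i(jx+ky)}$ by $e^{-\sigma^2(j+k)^2/4}$, and $B$ multiplies $h(x)e^{iky}$ by $e^{-\sigma_K^2k^2\sin^2x/2}$. Thus $0\le A,B\le1$.

As in the approach of Kipnis and Varadhan [10], we use the Dirichlet form

$$q(g)^2=(g,(1-P)g)=\tfrac12\langle (g(Z_1)-g(Z_0))^2\rangle .$$

Applying a 1-Lipschitz function to $g$ does not increase $q$. Also $q(g\circ S)=q(g)$, and

$$\langle (g(Z_t)-g(Z_s))^2\rangle^{1/2}\le\sqrt2\,|t-s|\,q(g). \tag{A2}$$

For an area-preserving $\Phi$ put $d(\Phi)=\|g\circ\Phi-g\|$. This is subadditive under composition and unchanged under inversion.

**Lemma 1.**

(i) $q(g)\asymp\|(1-U)g\|+\|(1-A)^{1/2}g\|+\|(1-B)^{1/2}g\|$. In particular, multiplying $\sigma$ and $\sigma_K$ by $\lambda\ge1$ multiplies $q$ by at most $C\lambda$.

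(ii) If $\sigma>0$, then $d(\tau_s)\lesssim(1+|s|/\sigma)q(g)$. If $\sigma_K>0$, $\Phi(x,y)=(x,y+h(x))$ and $|h(x)|\le s|\sin x|$, then $d(\Phi)\lesssim(1+s/\sigma_K)q(g)$.

(iii) If $K\ne0$ and $g$ has mean zero, then $\|g\|\lesssim(1+|K|^{-1})\,q(g)/\varepsilon$.

*Proof.* (i) We have $2q^2=\|g\|^2-\|Pg\|^2+\|g-Pg\|^2$. So each step of the sequence $g,\ Ag,\ BAg,\ UBAg,\ Pg$ lowers the squared norm by at most $2q^2$. For $0\le M\le1$,

$$\|(1-M)h\|^2\le(h,(1-M)h)\le\|h\|^2-\|Mh\|^2 .$$

This bounds the $A$ and $B$ terms, and shows that each of the three averaging steps changes the function by $O(q)$. Since $\|g-Pg\|\lesssim q$, also $\|g-Ug\|\lesssim q$. The converse follows from subadditivity and $2q^2=\langle d(\tau_{\beta_0}V_{-\sigma_K\zeta_0}T\tau_{\alpha_0})^2\rangle$. The scaling statement uses $1-e^{-\lambda^2v}\le\lambda^2(1-e^{-v})$.

(ii) Compare Fourier multipliers, using $|e^{iu}-1|^2\lesssim(1+u^2/v^2)(1-e^{-v^2})$.

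(iii) Let $E=\sup_{|s|\le4}[d(V_s)+d(H_s)]$. We first show that $E\lesssim(1+|K|^{-1})q/\varepsilon$. Since $H_s=T^{-1}V_{-s}T$, it suffices to treat $V_s$. If $\varepsilon=\sigma_K$, use (ii). If $\varepsilon=\sigma$, use

$$T\tau_uT^{-1}\tau_{-u}(x,y)=\big(x,\ y-2K\sin(u/2)\cos(x-u/2)\big).$$

Conjugating by a translation $\tau$ gives every $V_s$ with $|s|\le2|K|$, and powers give the rest.

It remains to bound $\|g\|$ by $E$. Averaging $d(V_s)^2$ over $0\le s\le1$ gives $\|\sin x\,(g-g_1(x))\|\lesssim E$, where $g_1$ is the mean of $g$ over $y$. Likewise $\|\sin y\,(g-g_2(y))\|\lesssim E$. At distance more than $1/10$ from $\pi\mathbb Z$, the functions $g_1$ and $g_2$ are therefore within $O(E)$ in $L^2$ of one common constant. Subtract this constant from $g$, which can only increase its norm. Then $g$ has norm $O(E)$ outside the union $\mathcal O$ of the four squares of half-side $1/10$ centred on $(\pi\mathbb Z)^2$.

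Inside the squares we use the shear argument behind the Margulis expander [11]. In centred coordinates, $H_4$ and $H_{-4}$ send $\{|x|\le|y|\le1/10\}$ to essentially disjoint subsets of $\{|y|\le|x|\le1/2\}$. The maps $V_{\pm4}$ do the same with $x$ and $y$ exchanged. Hence

$$\sqrt2\,\|g\|_{L^2(\mathcal O)}\le\|g\|+CE\le\|g\|_{L^2(\mathcal O)}+C'E,$$

and $\|g\|\lesssim E$. ∎

By (iii) and the Lax–Milgram lemma, $1-P$ is invertible on functions of mean zero. Put

$$C_n=\langle\sin\theta_0\sin\theta_n\rangle,\qquad f=e^{-\sigma^2/4}\sin y,\qquad \tilde f=f\circ S .$$

For $n\ge1$ we have $C_n=(\tilde f,P^{n-1}f)$. By (A1), the pair $(\theta_0,\theta_n)$ is independent of $(K_0,K_n)$. Therefore

$$\frac{\langle(J_t-J_0)^2\rangle}{2t}=\frac{K^2+\sigma_K^2}4+K^2\sum_{n=1}^{t-1}\Big(1-\frac nt\Big)C_n\longrightarrow\frac{K^2+\sigma_K^2}4+K^2(\tilde f,(1-P)^{-1}f).$$

This proves that $D_E$ exists. Equation (A1) also gives $C_1=0$ and $C_2=-\frac12e^{-\sigma^2}\langle\mathcal J_2(K_1)\rangle$, so $D^0$ is the truncation at $n=2$.

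For $N\ge0$ define

$$u_N=(1-P)^{-1}P^Nf,\qquad \mathcal T_N=(P^{*N}\tilde f,u_N)=(P^Nf,u_N\circ S).$$

Then

$$D_E-D^0=K^2\Big(\sum_{n=3}^{2N}C_n+\mathcal T_N\Big)\quad(N\ge1),\qquad D_E-D^0=K^2(\mathcal T_0-C_2). \tag{A3}$$

Since $q(u_N)^2=(P^Nf,u_N)$,

$$|(P^Nf,g)|\le M\,q(g)\ \text{ for all mean-zero }g\quad\Longrightarrow\quad q(u_N)\le M,\quad|\mathcal T_N|\le M^2. \tag{A4}$$

For example, $f$ is an eigenfunction of $A$, so Lemma 1(i) allows $M=C/\sigma$ when $N=0$. This gives the bound $D_{SM}(K',\sigma)\lesssim K'^2/\sigma^2$ used in §III.

## Appendix B: Short-time correlations

From now on $K$ is large. In this appendix the noise is fixed, with $|K_t-K|\le K/2$ at the finitely many times involved. The remaining noise has probability $O(K^{-20})$. The local expansion is measured by

$$w(\theta)=1+K|\cos\theta|,\qquad w_t=w(\theta_t).$$

We use Dolgopyat's standard pairs, as in [8], but control densities by their variation in the manner of Lasota and Yorke [12]. A *pair* consists of:

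- a graph $x=\gamma(y)$ over an interval of $\mathbb R$, with $|\gamma'|\le1$ and $|\gamma''|\le K/10$;
- a density $\rho(y)\ge0$ that vanishes outside this interval.

A *family* is a countable sum of pairs, of total mass at most 1, projected to the torus. Its *variation* is $v=\sum\operatorname{Var}_{\mathbb R}\rho$.

**Lemma 2.** Let $Z_t$ be distributed according to a family of variation $v$.

(i) For $\Lambda\ge1$, the mass of $\{w_t\le\Lambda\}$ is $\lesssim(1+v)\Lambda/K$.

(ii) For $\Lambda\ge16$, the distribution of $Z_{t+1}$ restricted to $\{w_t>\Lambda\}$ is a family with slopes at most $4/\Lambda$ and variation $\lesssim(1+v)/\Lambda$.

*Proof.* Translations preserve families, so we may ignore them. Summing over all pairs and over consecutive intervals of length $\pi$ gives $\sum\sup\rho\le1+v$. This proves (i).

On a component $I$ of $\{w>\Lambda\}$ in the domain of $\gamma$, the function $\psi(\theta)=2\theta-K_t\sin\theta-\gamma(\theta)$ satisfies

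$$w/4\le|\psi'|\le2w,\qquad|\psi''|\le2K. \tag{B1}$$

The image is the graph of $\psi^{-1}$. Its slope is at most $4/\Lambda$, and its second derivative is at most $128K/\Lambda^3\le K/10$. The new density is $(\rho/|\psi'|)\circ\psi^{-1}$. Since $\int_I|\psi''|/\psi'^2\lesssim\int_IK/w^2\lesssim1/\Lambda$, its variation is $\lesssim(\operatorname{Var}_I\rho+\sup_I\rho)/\Lambda$. Summation proves (ii). ∎

Given $\theta_s$, the point $Z_{s+1}$ is uniform on a vertical circle. Discard $\{w\le16\}$ at each intermediate time. Each step loses mass $O(1/K)$, and the variation stays bounded over a bounded number of steps. Together with reversal this gives

$$\Pr(w_t\le\Lambda\mid\theta_s)\lesssim\Lambda/K\qquad(t\ne s), \tag{B2}$$

with a constant depending on $|t-s|$.

**Lemma 3.** For each fixed $n\ge3$, $C_n=O(1/K)$.

*Proof.* It suffices to bound $\langle e^{\pm i\theta_0+i\theta_n}\rangle$. For $n=3$, (A1) expresses this as a phase times a product of two Bessel functions of order 1 or 3, as in [3]. Each is $O(K^{-1/2})$.

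Let $n\ge4$. Substitute $\theta_0=\phi_1(\theta_1)-\theta_2$ and $\theta_n=\phi_{n-1}(\theta_{n-1})-\theta_{n-2}$. For $\phi=\pm\phi_1$ or $\phi_{n-1}$ put

$$W=(\phi'^2+K)^{1/2}\asymp w+\sqrt K,\qquad G=-ie^{i\phi}\phi'/W^2 .$$

Then $G$ is periodic, $|G|\le1/W$, and $e^{i\phi}=G'+O(K/W^2)$. By (B2), the product of the two remainders has mean $O(K^{-1/2}\cdot K^{-1/2})$. Up to reversal, the other terms have the form

$$\langle b(\theta_1)\,e^{i\chi}\,G'(\theta_k)\rangle,\qquad k=n-1,\quad |b|\lesssim1,\quad\chi=\pm\theta_2\pm\theta_{k-1}. \tag{B3}$$

Let $\eta$ be a Lipschitz cutoff with values in $[0,1]$, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. With $W=W(\theta_k)$, insert in (B3) the factor

$$\kappa=\eta(w_{k-1}^2W/K)\prod_{t=2}^{k-1}\eta(w_t/16).$$

By (B2), conditioning on $\theta_k$, the error is $\lesssim1/K+\langle(KW)^{-1/2}\rangle\lesssim1/K$.

Now fix $\theta_1$, and let $\partial=\partial/\partial\theta_2$ and $p_t=\partial\theta_t$. Where $\kappa\neq0$, the ratio $p_{t+1}/p_t$ is the derivative $\psi'$ of (B1), for $2\le t<k$. Consequently

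$$\Big|\partial\Big(\frac{\kappa e^{i\chi}}{p_k}\Big)\Big|\lesssim\mathbf 1_{\{w_{k-1}^2W\ge K\}}\sum_{t=2}^{k-1}\frac K{w_t^2\,w_{t+1}\cdots w_{k-1}} .$$

Differentiating $W$ in the first cutoff produces a term $O(K/W)$. It is covered by the right side, because $K/W\le W\asymp K/w_{k-1}^2$ where that cutoff varies.

Integrate by parts in $\theta_2$ and use $|G|\le1/W$. By (B2), the term $t=k-1$ contributes at most a constant times

$$\Big\langle\min\Big(1,\frac K{w_{k-1}^2W}\Big)\Big\rangle\lesssim\frac1K+\langle(KW)^{-1/2}\rangle\lesssim\frac1K .$$

Each term with $t<k-1$ contributes $\lesssim K^{1/2}\langle w_t^{-2}w_{k-1}^{-1}\rangle\lesssim K^{-3/2}\log K$. ∎

## Appendix C: Upper bound on the long-time correlations

Until the last paragraph of this appendix assume $\varepsilon\ge K^{-4}$. Put

$$R=K^{1/20},\qquad X=K^{-1/2}+\frac1{K^2\varepsilon\Delta^{3/4}},\qquad\text{so that}\quad K^2X^2\asymp K+\Pi_E .$$

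Write $\langle\,\cdot\,;F\rangle$ for an average restricted to an event $F$.

Call a time $t$ *exceptional* if $|\sin\theta_t|<K^{-20}$ or $|K_t-K|>K/2$. This has probability $O(K^{-20})$. By Lemma 1(iii) and the Cauchy–Schwarz inequality, for $g$ of mean zero,

$$\langle|g(Z_0)|;F\rangle\lesssim K^{-6}q(g)\qquad\text{whenever }\Pr F\lesssim K^{-20}. \tag{C1}$$

Let $w_*$ be the second smallest of $w_0,\dots,w_{1999}$. By (B2),

$$\Pr(w_*\le\Lambda)\lesssim\Lambda^2/K^2 . \tag{C2}$$

### 1. Loss of memory

**Lemma 4.** There is an absolute integer $N$ such that, for $g,h$ of mean zero with $|h|\le1$,

$$\|P^Nh\|_1\lesssim R^2/K^2,\qquad|(P^Nh,g)|\lesssim\langle|g(Z_0)|;w_*\le R\rangle+K^{-1/2}q(g).$$

*Proof.* Let $n=500$. Let $\mathcal G$ be the event that every time $0\le t<n$ is non-exceptional and has $w_t>R$. Let $\mu_z$ be the distribution of $Z_n$ restricted to $\mathcal G$, given $Z_0=z$, and let $|\mu_z|$ be its mass.

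If $\varepsilon=\sigma$, fix all noise except $\beta_0$. Otherwise fix all except $\zeta_0$. Then $Z_1$ lies on a diagonal or vertical line, with a density of variation $\lesssim K^{20}/\varepsilon\le R^{480}$. After 499 applications of Lemma 2(ii), $\mu_z$ is a mixture of families whose slopes and variation are $O(1/R)$.

Replace each density by its infimum on successive intervals of length $\sqrt R$. This loses mass $O(R^{-1/2})$. What remains is a mixture of measures uniform in $y$ on nearly vertical arcs of height $\sqrt R$.

Let $\mathcal G'$ be the corresponding event for $n\le t<2n$. Let $\nu_{z'}$ be the distribution of $Z_n$ restricted to $\mathcal G'$, given $Z_{2n}=z'$. By reversal it has the same description, with nearly horizontal arcs.

Take independent uniform points on one arc of each kind. Their difference is $(\gamma(y)-x,\ y-\tilde\gamma(x))$. This map has Jacobian of modulus $1+O(R^{-2})$, and it differs from an isometry by $O(R^{-1/2})$. Its image therefore contains a square of side $\sqrt R-2$. Modulo $2\pi$, the difference has density at least $1-CR^{-1/2}$. Hence, for any continuous probability density $\kappa$ on the torus,

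$$\iint\kappa(u-u')\,\mu_z(du)\,\nu_{z'}(du')\ge|\mu_z||\nu_{z'}|-CR^{-1/2}.$$

Multiply by a continuous function $\varphi(z')\in[0,1]$ and integrate over $z'$. The measure $\int\varphi(z')\nu_{z'}\,dz'$ has density at most $P^n\varphi$, and $\Pr\mathcal G'=1-O(R/K)$. Since $P^n\varphi$ is continuous, we may let $\kappa$ tend to a point mass. This gives

$$\int P^n\varphi\,d\mu_z\ge|\mu_z|\int\varphi-CR^{-1/2}.$$

The same inequality for $1-\varphi$ turns this into a bound in total variation. Thus, for every bounded $h$ of mean zero and every $z$,

$$\big|\langle h(Z_{2n});\mathcal G\mid Z_0=z\rangle\big|\lesssim R^{-1/2}\|h\|_\infty . \tag{C3}$$

Split $P^{2n}=P_1+P_2$ according to whether $\mathcal G$ holds or fails. Then

$$P^{4n}h=P_1P^{2n}h+P_2P_1h+P_2^2h .$$

By (C3) the first two terms are $O(R^{-1/2}\|h\|_\infty)$. The last is at most $p\,\|h\|_\infty$ in modulus, where $p(z)=\Pr(\mathcal B\mid Z_0=z)$ and $\mathcal B$ is the event that $w_*\le R$ or some time in $[0,4n)$ is exceptional.

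Subtract the mean from each part, and repeat with the small part, 400 times in all. With $N=1600n$ we obtain

$$P^Nh=O(K^{-10})+\sum_{j=0}^{399}P^{4nj}\Big(e_j-\int e_j\Big),\qquad|e_j|\lesssim p .$$

The first claim follows from $\Pr\mathcal B\lesssim R^2/K^2$. For the second, constants are orthogonal to $g$, and $(P^{4nj}p,|g|)=\langle|g(Z_{-4nj})|;\mathcal B\rangle$. Apply (A2), (C1) and Lemma 1(iii). ∎

### 2. Escape from the critical strips

Fix $g$ of mean zero with $q(g)=1$, and define

$$\Psi=\Psi(g)=\sup\Big\{\int b\,|g|:\ 0\le b\le1,\ \int b\le1/K\Big\}.$$

**Lemma 5.** Let $r<s$ be times bounded in modulus by an absolute constant. Let $\Lambda\ge1$, let $\Lambda_j\ge16$ for $r<j<s$, and put $\Gamma=\prod\Lambda_j$, with the empty product equal to 1. Suppose that on the event $F$ one has $w_s\le\Lambda$ and $w_j>\Lambda_j$ for $r<j<s$. If $\Lambda/K\le\delta\le1$ and $\Pr F\le\delta/K$, then

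$$\langle|g(Z_0)|;F\rangle\lesssim\delta\Psi+(\Pr F)^{1/2}\Big(1+\frac\Lambda{\delta K\Gamma\varepsilon}\Big)+K^{-6}.$$

By reversal, the same holds if the run of times $j$ follows $s$.

*Proof.* By (C1) we may assume that no time in $[r-21,s]$ is exceptional on $F$. If $\varepsilon=\sigma$, put $\mathbf e=(1,1)$ and $\varrho=1$. Otherwise put $\mathbf e=(0,1)$, and assume for the moment that $|\sin\theta_r|\ge\varrho$ on $F$.

The point $Y=\tau_{-\beta_r}Z_{r+1}$ is uniform and has first coordinate $\theta_r$. It is independent of $\beta_r$ and of all later noise. By (A2) and Lemma 1(i), replacing $g(Z_0)$ by $g(Y)$ costs $O((\Pr F)^{1/2})$. Put

$$b(z)=\Pr(F\mid Y=z),\qquad b_\ell(z)=\frac1\ell\int_0^\ell b(z-u\mathbf e)\,du,\qquad\ell=\frac\Lambda{\delta K\Gamma}.$$

The uniform distribution on such a segment is a pair of variation $2/\ell$. Apply Lemma 2(ii) along the run and Lemma 2(i) at time $s$. This gives

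$$b_\ell\lesssim\frac\Lambda K\Big(1+\frac1{\ell\Gamma}\Big)\lesssim\delta .$$

Since $\int b_\ell=\Pr F\le\delta/K$, it follows that $\int b_\ell|g|\lesssim\delta\Psi$. Lemma 1(ii), with $h(x)=u\mathbf 1_{\{|\sin x|\ge\varrho\}}$ in the second case, gives

$$\Big|\int(b-b_\ell)|g|\Big|\le\sup_{0\le u\le\ell}\int b(z)\,|g(z+u\mathbf e)-g(z)|\,dz\lesssim(\Pr F)^{1/2}\Big(1+\frac\ell{\varrho\varepsilon}\Big).$$

This is the claim with $\varrho\Gamma$ in place of $\Gamma$.

To remove the assumption on $\theta_r$, split $F$ according to the latest $r'\in[r-20,r]$ with $|\sin\theta_{r'}|\ge1/2$. The times in $(r',r]$ have $w>K/2$, so the run can be extended back to $r'$, with $\varrho=1/2$. If there is no such time, take $r'=r-21$ and $\varrho=K^{-20}$. The product $\Gamma$ then gains a factor $(K/2)^{21}$, which compensates for $\varrho$. ∎

### 3. Closing the estimate

**Proposition 6.** For all $g$ of mean zero, $|(P^Nf,g)|+\Psi(g)\lesssim X\,q(g)$.

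*Proof.* Normalize $q(g)=1$. Let $L\ge16$ be a constant to be chosen, and put $\Lambda_*=L\Delta^{1/25}$. For large $K$ this is less than $R$. We show that

$$\langle|g(Z_0)|;w_*\le R\rangle\le C\Psi/L+C_LX, \tag{C4}$$

with $C$ independent of $L$. In each use of Lemma 5 below, the conditions on $\delta$ follow from (C2) and $R^3=o(K)$.

*The range $\Lambda<w_*\le2\Lambda$, where $\Lambda=2^j\Lambda_*\le R$.* Mark the two times in $[0,1999]$ with the smallest $w$. All other times have $w>\Lambda$, and some marked time is adjacent to a run of 25 unmarked ones. Split the event according to the marked times, and apply Lemma 5 with $\delta=1/\Lambda$ and $\Gamma=\Lambda^{25}$. The contribution is

$$\lesssim\frac\Psi\Lambda+\frac\Lambda K+\frac{\Lambda^{-22}}{K^2\varepsilon}.$$

The sum over $j\ge0$ is $\lesssim\Psi/L+X$, because $22/25>3/4$.

*The range $w_*\le\Lambda_*$.* Split according to the first time $s\geq0$ with $w_s\le\Lambda_*$, and take $\delta=1/L$. Lemma 5 gives the bound

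$$C\Psi/L+C_L\Big(\frac RK+\frac{\Delta^{2/25}}{K^2\Gamma\varepsilon}\Big).$$

The empty run, with $\Gamma=1$, suffices if $\varepsilon\ge K^{-5/4}$ or if $\Delta$ is bounded by a constant depending on $L$.

Otherwise, by (C1) we may assume that $|\sigma\xi_s|$, $|\sigma\xi_{s-1}|$ and $|\sigma_K\zeta_s|$ are at most $1/K$. Since $\theta_s$ is within $O(\Lambda_*/K)$ of $\pm\pi/2$, (A1) yields

$$\theta_{s-1}+\theta_{s+1}=\mp K+O(\Lambda_*^2/K)\pmod\pi .$$

The inequality $|\sin(u+v)|\le|\cos u|+|\cos v|$ now gives $w_{s-1}+w_{s+1}\ge\Delta-C\Lambda_*^2>\Delta/2$. One neighbour of $s$ therefore provides a run of length one with $\Gamma=\Delta/4$. This proves (C4).

Finally, take $b$ as in the definition of $\Psi$, and let $h$ be $b\operatorname{sgn}g$ minus its mean. Then $|h|\le2$ and $\|h\|\le K^{-1/2}$. By (A2), Lemma 4 and (C4),

$$\int b|g|=(h,g-P^{*N}g)+(P^Nh,g)\le C'\Psi/L+C'_LX .$$

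Choose $L\ge2C'$ and take the supremum over $b$. Since $\Psi$ is finite, $\Psi\lesssim X$. Lemma 4 with $h=f$ and (C4) finish the proof. ∎

By (A3), (A4), Lemma 3 and Proposition 6, $|D_E-D^0|\lesssim K+\Pi_E$ whenever $\varepsilon\ge K^{-4}$.

Now let $\varepsilon<K^{-4}$. Multiply $\sigma$ and $\sigma_K$ by $\lambda=K^{-4}/\varepsilon$, and let $q'$ be the resulting form. Proposition 6 and (A2) for that process, followed by Lemma 1(i), give

$$|(f,g)|\lesssim K^2\Delta^{-3/4}q'(g)\lesssim\frac{q(g)}{K^2\varepsilon\Delta^{3/4}} .$$

Hence $K^2|\mathcal T_0|\lesssim\Pi_E$ by (A4). In this range $K^2\lesssim\Pi_E/K$. The right side of (4) therefore follows from (A3), and the left side from $D_E\ge0$.

## Appendix D: Lower bounds

### 1. Approximate positivity of the tail

Let $\varepsilon\ge K^{-4}$ and $u=u_N$. By definition,

$$\mathcal T_N-q(u)^2=(P^{*N}\tilde f-P^Nf,\ u).$$

Write $u=u'+u''$, where $u''$ is $u$ clipped to the interval $[-2K\Psi(u),\,2K\Psi(u)]$. Then $q(u')\le q(u)$. By the definition of $\Psi$, the function $u'$ vanishes outside a set of measure at most $1/K$.

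By Lemma 4 and Proposition 6, the contribution of $u''$ has modulus at most

$$4K\Psi(u)\,\|P^Nf\|_1\lesssim(R^2/K)\,X\,q(u).$$

The contribution of $u'$ equals $\langle\sin\theta_0\,[u'(Z_{N+1})-u'(Z_{-N})]\rangle$. The bracket vanishes outside an event of probability at most $2/K$, so by (A2) this is $O(K^{-1/2}q(u))$. Altogether $|\mathcal T_N-q(u)^2|\lesssim K^{-1/2}(1+X)q(u)$. With (A3) and Lemma 3,

$$D_E-D^0\ge\tfrac12K^2q(u_N)^2-C(K+\Pi_E/K). \tag{D1}$$

This completes the proof of (4).

For $\varepsilon<K^{-4}$, (D1) holds with $u_0$ in place of $u_N$. Indeed,

$$\mathcal T_0-q(u_0)^2=\langle\sin\theta_0\,[u_0(Z_1)-u_0(Z_0)]\rangle=O(q(u_0)),$$

and $K^2\lesssim\Pi_E/K$.

### 2. An invariant function on the accelerator island

Following [3], put $x=\pi/2+\hat x/K$, $y=\pi/2+\hat y/K$ and $a=K(K-2\pi m)$. On bounded complex sets, $T$ becomes

$$(\hat x,\hat y)\mapsto\big(\hat y,\ 2\hat y-\hat x-a+\hat y^2/2+O(K^{-2})\big).$$

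For $0<a<8$ the limiting Hénon map has an elliptic fixed point at $\hat x=\hat y=-\sqrt{2a}$. Its rotation angle $\omega$ satisfies $2\cos\omega=2-\sqrt{2a}$. Deviations from it obey

$$v_{t+1}+v_{t-1}=2v_t\cos\omega+v_t^2/2 .$$

Inserting $v_t=\rho\cos\Omega t+\rho^2(c_0+c_2\cos2\Omega t)+\cdots$ gives

$$2\cos\Omega-2\cos\omega=\frac{1+4\cos\omega}{16(1-\cos\omega)(1+2\cos\omega)}\,\rho^2+\cdots .$$

Fix $a_0$ so that $\omega/2\pi$ is irrational and $\cos\omega\ne-1/4$. The first Birkhoff coefficient is then nonzero.

We use the KAM theorem with Whitney-smooth dependence on the circle [13], applied to the Birkhoff normal form:

> Let an analytic area-preserving map have an elliptic fixed point with irrational rotation number and nonzero first Birkhoff coefficient. There is an annulus around the point on which every analytic area-preserving map, sufficiently close to the given one on a fixed complex neighbourhood, has coordinates $(I,\vartheta)$ with two properties. The coordinate map and its inverse are bounded in $C^1$, and the circles $I=\text{const}$ are invariant for $I$ in a closed set $\mathcal C$ of positive measure. The $C^1$ bounds and a lower bound on $|\mathcal C|$ are uniform in the map.

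This fixes $a_1$. With $I$ increasing outward, put $g_0=|\mathcal C\cap[I,\infty)|/|\mathcal C|$, extended by 1 inside the annulus and by 0 outside. This function is Lipschitz. It is constant on each of the invariant circles and on each gap between them, so $Ug_0=g_0$.

In the original variables, $g_0$ is supported within $O(1/K)$ of $(\pi/2,\pi/2)$. It equals 1 on a disc of radius $c/K$, and $|\nabla g_0|\lesssim K$. Hence $\|\nabla g_0\|\lesssim1$, and

$$(f,g_0)\gtrsim K^{-2},\qquad\|(1-A)^{1/2}g_0\|+\|(1-B)^{1/2}g_0\|+q(g_0)\lesssim\varepsilon . \tag{D2}$$

### 3. Proof of (5)

We test the equation for $u_N$ against $g_0$. The use of invariant functions in this way comes from the theory of maximally enhanced diffusion in flows [14]. Expand

$$1-P=(1-A)+A(1-U)+AU(1-B)+AUB(1-A).$$

By (D2), the adjoint of each prefactor changes $g_0$ by $O(\varepsilon)$ in $L^2$. Also $(g_0,(1-U)u)=0$. Lemma 1(i) and the Cauchy–Schwarz inequality therefore give, for every $u$,

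$$|(g_0,(1-P)u)|\lesssim\varepsilon\,q(u). \tag{D3}$$

If $\varepsilon\ge K^{-3/2}$, then $(K\varepsilon)^{-2}\le K$ and (5) follows from (4). Suppose $\varepsilon<K^{-3/2}$. The support of $g_0$ has measure $O(K^{-2})$, so (A2) and (D2) give

$$(g_0,P^Nf)=(g_0,f)+O(\varepsilon/K)\gtrsim K^{-2}.$$

By (D3), both $q(u_N)$ and $q(u_0)$ are $\gtrsim K^{-2}/\varepsilon$. Insert this in (D1). For large $K$ the term $\Pi_E/K$ is absorbed, and (5) follows. This completes the proof of Theorem 2. ∎
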